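# Fast dual filters and their effective size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papaspiliopoulos and Ruggiero showed that a signal with a conjugate $K$-type pure-death dual has a finite-mixture filter, whose $n$th step costs $O(n^{2K})$ operations. Under the same hypotheses we compute the same filter in $O(n^K\log^2 n)$ operations per step, which matches the size of the output up to logarithms. Under mild extra conditions, we prove that accuracy $\varepsilon$ needs only about $(\log 1/\varepsilon)^{K/2}$ operations per step, uniformly in time. For the Cox–Ingersoll–Ross and Wright–Fisher models we find the asymptotic number of weights above $\varepsilon$, including the constant, which answers a question in their paper. For Wright–Fisher signals, a truncated dual filter is accurate for every data sequence and uses a linear space of asymptotically minimal dimension.

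## 1. Setting and results

### 1.1 The model

We use the framework of [1]. A Markov signal $X$, with semigroup $P_t$, is reversible with respect to a probability measure $\pi$. At times $t_0<t_1<\cdots$ we observe $Y_n$ with density $f_{X_{t_n}}(y)$. There are probability measures $g_{m,\theta}=h_{m,\theta}\pi$, indexed by $m\in\mathbb Z_+^K$ ($K\ge1$) and a finite-dimensional parameter $\theta$, with $\pi=g_{0,\tilde\theta}$ for some $\tilde\theta$. They have two properties.

* **Conjugacy.** Observing $y$ sends $g_{m,\theta}$ to $g_{m+N(y),T(y,\theta)}$, where $N(y)\in\mathbb Z_+^K$. This additive form is the one assumed for the complexity bound in [1].
* **Duality.** $P_th_{m,\theta}=\mathbb E^{(m,\theta)}h_{M_t,\Theta_t}$. Here $\Theta$ is deterministic, and $M$ jumps from $m$ to $m-e_j$ at rate $\rho(\Theta_t)\lambda(|m|)m_j$. The function $\lambda$ is positive and nondecreasing on $\{1,2,\dots\}$.

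Write $|m|=\sum_j|m_j|$, $\lambda_d=d\lambda(d)$, $N_n=N(Y_n)$, $b_n=|N_n|$, and $c(m,\theta,y)=\int f_x(y)g_{m,\theta}(dx)$. Let $q(s)=e^{sQ}$ be the semigroup of the death chain that jumps from $d$ to $d-1$ at rate $\lambda_d$. Put
$$p_{m,k}(s)=q_{|m|,|k|}(s)\prod_j\binom{m_j}{k_j}\Big/\binom{|m|}{|k|},\qquad k\le m .$$

Suppose the initial law is $g_{m_0,\theta_0}$. The main result of [1] (Propositions 2.1–2.3) says that the laws $\mu_n$ and $\nu_n$ of $X_{t_n}$, given $Y_{0:n-1}$ and $Y_{0:n}$ respectively, are
$$\mu_n=\sum_m w_n(m)g_{m,\theta_n},\qquad \nu_n=\sum_m v_n(m)g_{m+N_n,T(Y_n,\theta_n)},$$
where
$$v_n(m)\propto w_n(m)c(m,\theta_n,Y_n),\qquad w_{n+1}(k)=\sum_m v_n(m)p_{m+N_n,k}(s_n).\tag{1}$$
Here $\Theta$ is run from $T(Y_n,\theta_n)$ for time $t_{n+1}-t_n$. Its endpoint is $\theta_{n+1}$, and $s_n$ is the integral of $\rho(\Theta)$ along the way. The vector $w_{n+1}$ is supported on the box
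$$\Lambda_n=\{m\le m_0+N_0+\dots+N_n\}.$$

The two main examples in [1] are the following.

* **CIR.** Here $K=1$, $dX=(2\alpha\sigma^2-2\gamma X)dt+2\sigma\sqrt X\,dB$, and $Y_n$ is Poisson with mean $\tau X_{t_n}$. With $\beta=\gamma/\sigma^2$, we have $\pi=\mathrm{Ga}(\alpha,\beta)$ and $g_{m,\theta}=\mathrm{Ga}(\alpha+m,\theta)$. Also $N(y)=y$, $T(y,\theta)=\theta+\tau$, $\lambda\equiv2\sigma^2$, $\rho(\theta)=\theta$ and $\Theta'=2\sigma^2\Theta(\beta-\Theta)$.
* **WF.** Here $X$ is the Wright–Fisher diffusion with $K\ge2$ types and mutation parameter $\alpha\in(0,\infty)^K$, and $Y_n$ is a multinomial count vector. There is no $\theta$. We have $g_m=\mathrm{Dir}(\alpha+m)$, $N(y)=y$, $\rho\equiv1$ and $\lambda_d=d(d+|\alpha|-1)/2$.

### 1.2 Previous results

Step $n$ of (1) costs $O(|\Lambda_n|^2)$ operations in [1]. When $b_0+\dots+b_n=O(n)$, this is $O(n^{2K})$ per step and $O(n^{2K+1})$ in total. (The figure $O(n^{2K})$ quoted in [1] is the order of the last term of its bound $\sum_{i\le n}|\Lambda_i|^2$.) Section 4 of [1] asks how many weights exceed a small $\varepsilon$, and predicts that the answer depends on the number of observations per unit time.

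Later work extends the recursion to smoothing, other duals and other signals [2–6]. Kon Kam King, Papaspiliopoulos and Ruggiero [3] introduced pruning of the mixture. They observed numerically that the number of significant components seems to be stationary. Malgieri, Ascolani, Giordano and Ruggiero [7] proved a tail bound $Ce^{-ck^2t}$ for the WF dual over a single time interval. General principles for propagating approximation errors through a stable filter are also known [8].

I know of no earlier improvement of the exact exponent in this framework, no time-uniform accuracy–cost theorem for pruned dual filters, and no matching lower bounds.

### 1.3 New results

We count exact arithmetic operations. Exponentials and the model quantities $c,N,T,\lambda,\theta_n,s_n$ have unit cost. Floating-point stability is not addressed. For a signed measure, $\|\xi\|=\sup_A|\xi(A)|$. Constants $c,C$ may change from line to line. They depend on the model and the parameters in the hypotheses, but not on $n$ or $\varepsilon$.

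Throughout, $0<\varepsilon\le1/10$ and
$$\ell=\log(1/\varepsilon),\qquad \mathcal N_n(\varepsilon)=\#\{m:w_n(m)>\varepsilon\}.$$

**Theorem 1 (exact filtering).** Step $n$ of (1) can be computed exactly in $O(|\Lambda_n|\log^2(2|\Lambda_n|))$ operations. If $b_0+\dots+b_n=O(n)$, all filters up to time $n$ cost $O(n^{K+1}\log^2n)$.

This needs no additional hypothesis. In both examples all $|\Lambda_n|$ weights are positive, so no algorithm that lists them can save more than the logarithmic factor.

For the next theorem, suppose that the signal starts from $\pi$, that the data come from the model, and that
$$s_n\ge s_*>0,\qquad \lambda(k)\ge\lambda_*k^a\ \ (k\ge1),\qquad \mathbb E\,b_0^{K+\delta}<\infty\tag{H}$$
for some $\lambda_*,\delta>0$ and $a\ge0$. The middle condition always holds with $a=0$. Part (c) also uses the following condition.

**(S)** The gaps $t_{n+1}-t_n$ equal $\Delta$. The operator $P_\Delta$ has a spectral gap in $L^2(\pi)$. It has a density $P(x,x')$ with respect to $\pi$ that is bounded above and away from zero on $U\times U$, for some set $U$ with $\pi(U)\ge9/10$.

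**Theorem 2 (linear cost).** Assume (H), and put $\Phi(z)=z^{K/(a+2)}\log^2z$.

(a) $\sup_n\mathbb E\,\mathcal N_n(\varepsilon)\le C\ell^{K/(a+2)}$.

(b) For each horizon $n\ge1$, there is an online algorithm of expected total cost at most $Cn\,\Phi(\log(n/\varepsilon))$ whose outputs satisfy
$$\mathbb P\Big(\max_{i\le n}\|\hat\nu_i-\nu_i\|>\varepsilon\Big)\le\varepsilon .$$

(c) Under (S), there is an online algorithm of expected cost at most $C\Phi(\ell)$ at every step, with $\sup_n\mathbb E\|\hat\nu_n-\nu_n\|\le\varepsilon$.

With equal gaps, CIR satisfies (H) with $a=0$, and WF with a fixed sample size satisfies it with $a=1$. Both satisfy (S). For CIR the spectral gap is classical, and the transition density is positive and continuous on $(0,\infty)^2$. For WF, (S) follows from (9) below.

The exponent in (a) is sharp in both examples.

**Theorem 3 (effective number of components).** Let the gaps equal $\Delta$, let the signal start from $\pi$, and let the data come from the model. As $\varepsilon\to0$, the following ratios tend to $1$ in probability, uniformly in $n\ge\ell$.

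(a) For CIR,
$$\frac{\mathcal N_n(\varepsilon)}{\sqrt{2\,\mathbb E[Y_0]\,\ell/\kappa}},\qquad \kappa=2\gamma\Delta+2\log(1+\tau/\theta_*),$$
where $\theta_*>0$ solves $1/\theta=(1-e^{-2\gamma\Delta})/\beta+e^{-2\gamma\Delta}/(\theta+\tau)$.

(b) For WF with samples of size $b\ge1$,
$$\frac{\mathcal N_n(\varepsilon)}{V_\alpha\,(2b\ell/\Delta)^{K/3}},\qquad V_\alpha=\mathrm{Vol}\Big\{x\in\mathbb R_+^K:\int_0^\infty\big|(x-t\alpha/|\alpha|)_+\big|^2dt\le1\Big\}.$$

In (b), the sampling design enters only through $b/\Delta$, the number of observations per unit time. This confirms the prediction in [1].

The last theorem makes no assumption on how the data arise. The *level-$L$ filter* $(\hat\mu_n,\hat\nu_n)$ runs (1), but deletes all $m$ with $|m|>L$ and renormalises after each prediction. Put
$$\mathcal E_b(L)=\frac{\Delta L^3}{6b},\ \ \omega=2\quad(1\le b<\infty);\qquad \mathcal E_\infty(L)=\frac{\Delta L^2}{2},\ \ \omega=1\quad(b=\infty).$$

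**Theorem 4 (all data; optimal dimension).** Consider WF started from $\pi$, with sample sizes at most $b\le\infty$. Let $L\ge1$.

(a) If all gaps are at least $\Delta$, then for every data sequence and every $n$,
$$\Big\|\log\frac{d\hat\mu_n}{d\mu_n}\Big\|_\infty,\ \Big\|\log\frac{d\hat\nu_n}{d\nu_n}\Big\|_\infty\ \le\ e^{-\mathcal E_b(L)+CL^\omega}.$$

(b) Let all gaps equal $\Delta$, and let $\mathcal S_b$ be the set of laws $\mu_n$, over all $n$ and all such data. If $\mathcal V$ is a linear space of finite signed measures with $\dim\mathcal V<\binom{L+K-1}{K-1}$, then
$$\sup_{\mu\in\mathcal S_b}\operatorname{dist}(\mu,\mathcal V)\ge e^{-\mathcal E_b(L)-CL^\omega}.$$

Consequently, the least dimension of a linear space that approximates every law in $\mathcal S_b$ within $\varepsilon$ is asymptotic to
$$\frac{(6b\ell/\Delta)^{(K-1)/3}}{(K-1)!}\quad(b<\infty),\qquad \frac{(2\ell/\Delta)^{(K-1)/2}}{(K-1)!}\quad(b=\infty).$$
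The level-$L$ filter attains these asymptotics.

The lower bound covers every fixed grid, spectral basis or dictionary of mixture components. It does not concern nonlinear parametrisations.

## 2. Proof of Theorem 1

The update in (1) has linear cost. It remains to compute $w'=w\,p(s)$ for $w$ supported on a box $\Lambda=\{m\le\bar m\}$. We reduce this to one-type problems, which we solve by polynomial interpolation.

We use two classical algorithms. The shift $G(z)\mapsto G(z\pm1)$ of a polynomial of degree $D$ costs $O(D\log D)$ [9]. Conversion between its Newton coefficients and its values at $D+1$ distinct nodes costs $O(D\log^2D)$ in either direction [10].

**One type.** For $0\le d\le D$ put $\phi_d(z)=\prod_{j=d+1}^D(1-z/\lambda_j)$. Up to scaling, this is the Newton basis for the distinct nodes $\lambda_D,\dots,\lambda_1,\lambda_0=0$. We have
$$-z\phi_d=\lambda_d(\phi_{d-1}-\phi_d)\qquad(d\ge1),$$
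and $z\phi_0$ vanishes at every node.

Identify a row vector $(r_d)$ with the polynomial $\sum_d r_d\phi_d$. Right multiplication by $Q$ then multiplies its value at $\lambda_j$ by $-\lambda_j$. To compute $r\,q(s)$, we therefore evaluate at the nodes, multiply by $e^{-s\lambda_j}$, and interpolate. This costs $O(D\log^2D)$.

**Several types.** Relabel so that $\bar m_K$ is the largest coordinate, and let $D=|\bar m|$. For $0\le d\le D$ and $u\in\prod_{j<K}\{0,\dots,\bar m_j\}$, define
$$F_w(d,u)=\sum_{|m|=d}w(m)\prod_{j<K}\binom{m_j}{u_j}.$$
This array has at most $K|\Lambda|$ entries, and it vanishes for $d<|u|$.

For fixed $d$, the entries $F_w(d,\cdot)$ are the coefficients of
$$\sum_{|m|=d}w(m)\prod_{j<K}(1+z_j)^{m_j}.$$
Since $d,m_1,\dots,m_{K-1}$ determine $m$, we can pass between $w$ and $F_w$ by shifting each variable by $\pm1$. The total cost is $O(|\Lambda|\log(2|\Lambda|))$.

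Regard $m$ as a population of $d$ particles. The product $\prod_{j<K}\binom{m_j}{u_j}$ counts the subsets with $u_j$ particles of type $j<K$ and none of type $K$. Under $p(s)$, given that $k$ particles survive, they form a uniform $k$-subset. It contains a given $|u|$-subset with probability $\binom{k}{|u|}/\binom{d}{|u|}$. Hence
$$\frac{F_{w'}(k,u)}{\binom{k}{|u|}}=\sum_{d\ge k}\frac{F_w(d,u)}{\binom{d}{|u|}}\,q_{d,k}(s),\qquad k\ge|u|.$$

For each $u$ this is a one-type problem: pad the input with zeros for $d<|u|$, and keep the outputs with $k\ge|u|$. There are at most $K|\Lambda|/(D+1)$ values of $u$, and $D+1\le|\Lambda|$. This proves the bound for one step. The total follows from $|\Lambda_n|=O(n^K)$. ∎

## 3. Proof of Theorem 2

### 3.1 The dual population

We use the dual hidden Markov model of [1, Section 2.3], with labelled particles. Start from $M_0=0$. Step $n$ has three parts.

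1. Draw $Y_n$ with density $c(M_n,\theta_n,\cdot)$.
2. Add $b_n$ particles with type counts $N_n$, labelled $(n,1),\dots,(n,b_n)$.
3. For a time $s_n$, let each particle die at rate $\lambda(\text{current population size})$. The surviving type counts are $M_{n+1}$.

The forward recursion of this model is (1). So $Y$ has its original law, and $w_n$ and $v_n$ are the laws of $M_n$ given $Y_{0:n-1}$ and $Y_{0:n}$.

For an integer $J\ge2$, put
$$A_n=\sum_{u=1}^ne^{1-u/J}b_{n-u},\qquad B_n=J+\lceil A_n\rceil .$$
These depend only on $Y_{0:n-1}$. They are updated in constant time, since $A_{n+1}=e^{-1/J}(A_n+e\,b_n)$. All $b_n$ have the same law, so Minkowski's inequality gives
$$\|B_n+b_n\|_{L^{K+\delta}}\le CJ.\tag{2}$$

**Lemma 5.** There are $c,J_0>0$ such that $\mathbb P(|M_n|\ge2B_n)\le e^{-cJ^{a+2}}$ for all $J\ge J_0$ and all $n$.

*Proof.* Let $c_1=s_*\lambda_*$, and call $u$ the age of the label $(n-u,j)$. Fix an integer $B\ge J$.

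On $\{B_n=B\}$, at most $B$ particles have age at most $J$, and $b_{n-u}\le Be^{(u-J)/J}$ for every $u$. If also $|M_n|\ge2B$, then at least $B$ labels in the deterministic set
$$\mathcal L=\{(n-u,j):J<u\le n,\ 1\le j\le Be^{(u-J)/J}\}$$
are alive at time $n$.

Fix $B$ labels in $\mathcal L$, with ages $u_1,\dots,u_B$. If $r\ge1$ of them are alive at the start of a death phase, they all survive it with conditional probability at most $e^{-s_*r\lambda(r)}$, because $\lambda$ is nondecreasing. In the last $J$ phases we need $r=B$, and $\lambda(B)\ge\lambda_*J^a$. In earlier phases use $\lambda(r)\ge\lambda_*$. By successive conditioning, the probability that all these labels are born and survive to time $n$ is at most
$$\prod_{i=1}^B\exp\{-c_1(J^{a+1}+u_i-J)\}.$$

Sum over the $B$-subsets of $\mathcal L$. For $J\ge2/c_1$, using $B^B/B!\le e^B$, we obtain
$$\mathbb P(|M_n|\ge2B,\ B_n=B)\le\frac1{B!}\Big(Be^{-c_1J^{a+1}}\sum_{v\ge1}e^{v/J-c_1v}\Big)^B\le\big(Ce^{-c_1J^{a+1}}\big)^B.$$
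Summing over $B\ge J$ proves the lemma for large $J$. ∎

**Proof of (a).** We have $\mathcal N_n(\varepsilon)\le(2B_n)^K+\varepsilon^{-1}w_n(|m|\ge2B_n)$. By (2) and Lemma 5, its expectation is at most $CJ^K+\varepsilon^{-1}e^{-cJ^{a+2}}$. Take $J=\lceil C_0\ell^{1/(a+2)}\rceil$ with $C_0$ large. ∎

### 3.2 Pruning

The algorithm runs (1), deleting from the $n$th predictive vector all $m$ with $|m|\ge2B_n$ and renormalising. If a normaliser vanishes, it outputs $\pi$ from then on.

Step $n$ takes place in a box of side at most $2B_n+b_n$. By Theorem 1 and (2), its expected cost is at most $CJ^K\log^2J$.

Let $E_n=\{|M_i|\ge2B_i\text{ for some }i\le n\}$ and $e_n=\mathbb P(E_n\mid Y_{0:n})$. The pruned recursion is the forward recursion restricted to dual paths in $E_n^c$. So when $e_n<1$, its weights $\hat v_n$ are the law of $M_n$ given $Y_{0:n}$ and $E_n^c$. Thus $v_n\ge(1-e_n)\hat v_n$, and
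$$\|\hat\nu_n-\nu_n\|\le e_n,\qquad \mathbb E\,e_n=\mathbb P(E_n)\le ne^{-cJ^{a+2}}.\tag{3}$$
The first bound is trivial when $e_n=1$.

**Proof of (b).** Take $J=\lceil C_0(\log(n/\varepsilon))^{1/(a+2)}\rceil$, with $C_0$ so large that $\mathbb P(E_n)\le\varepsilon^2$. For $i\le n$ we have $e_i\le\mathbb P(E_n\mid Y_{0:i})$. The right side is a martingale in $i$, so Doob's inequality gives $\mathbb P(\max_{i\le n}e_i>\varepsilon)\le\varepsilon$. ∎

### 3.3 Uniformity in time

Since $J$ grows only logarithmically with the horizon, a polynomial forgetting rate is enough. The next proof uses the two-copy method of [11, 12].

**Lemma 6.** Assume (S). For $1\le W\le n$, let $\nu_n^W$ be the law of $X_{t_n}$ given $Y_{n-W:n}$. Then $\mathbb E\|\nu_n-\nu_n^W\|\le C/W$.

*Proof.* Given the data, draw two independent paths $\xi$ and $\xi'$. They follow the laws of $(X_{t_{n-W}},\dots,X_{t_n})$ given $Y_{0:n}$ and given $Y_{n-W:n}$, respectively. Unconditionally, each is a stationary signal path. Conditionally, their joint law is proportional to
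$$\eta(dx_0)\eta'(dx_0')\prod_{i=1}^WP(x_{i-1},x_i)P(x'_{i-1},x'_i)\,f_{x_i}(Y_{n-W+i})f_{x'_i}(Y_{n-W+i})\,\pi(dx_i)\pi(dx'_i)$$
for some laws $\eta,\eta'$.

Let $0<p_-\le P\le p_+$ on $U\times U$. Call $i$ *good* if $\xi_{i-1},\xi_i,\xi'_{i-1},\xi'_i\in U$. Mark each good $i$ independently with probability
$$\frac{p_-^2}{P(\xi_{i-1},\xi_i)P(\xi'_{i-1},\xi'_i)}\ \ge\ (p_-/p_+)^2 .$$

On the event that the first mark is at $i$, the two transition factors at $i$ are replaced by $p_-^2\mathbf 1\{i\text{ good}\}$. The law restricted to this event is therefore invariant under exchanging $(\xi_j)_{j\ge i}$ with $(\xi'_j)_{j\ge i}$. Hence
$$\|\nu_n-\nu_n^W\|\le\mathbb P(\text{no mark}\mid Y_{0:n}).$$

The number of indices that are not good is at most twice the total number of visits of $\xi$ and $\xi'$ to $U^c$. This upper bound has mean at most $0.4(W+1)$. Its variance is $O(W)$, by the spectral gap applied to each path. By Chebyshev's inequality, at least $W/2$ indices are good except with probability $O(1/W)$. Therefore
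$$\mathbb P(\text{no mark})\le C/W+(1-p_-^2/p_+^2)^{W/2}.\qquad ∎$$

**Proof of (c).** At every multiple of $W$, start a new pruned filter from $\pi$ and run it for $2W$ steps. Report the older of the at most two running copies. That copy has used either all the data or at least the last $W+1$ observations.

By stationarity, (3) applies to each copy. With Lemma 6, the expected error is at most $C/W+2We^{-cJ^{a+2}}$. Take $W=\lceil2C/\varepsilon\rceil$ and $J=\lceil C_0\ell^{1/(a+2)}\rceil$. ∎

## 4. Proof of Theorem 3

The idea is that the cheapest way to reach $m$ is to keep only the most recent $m_j$ particles of each type $j$.

For CIR, take $a=0$ and $\kappa$ as in the statement. For WF, take $a=1$ and $\kappa=\Delta/2$. Put
$$R=\ell^{1/(a+2)},\qquad r=\mathbb EN_0\in(0,\infty)^K,\qquad I(x)=\kappa\int_0^\infty|(x-tr)_+|^{a+1}dt .$$
On $\mathbb R_+^K$, the function $I$ is continuous, positive away from $0$, and homogeneous of degree $a+2$. We prove that
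$$\mathcal N_n(\varepsilon)/R^K\to\mathrm{Vol}\{I\le1\}.\tag{4}$$
For CIR, $I(x)=\kappa x^2/(2r)$. For WF, $r=b\alpha/|\alpha|$. So (4) gives both statements by scaling.

**Step 1: a likely event.** Choose $J=\lceil C_0R\rceil$ so that the bound in Lemma 5 is at most $\varepsilon^3$. Markov's inequality and (2) give, for all $i$ and $H>0$,
$$\mathbb P\big(w_i(|m|>HR)>\varepsilon^2\big)\le\varepsilon+C/H .$$

Fix $H$ so large that $\{I\le2\}\subset\{|x|\le H\}$. Put $W=\lceil(H+1)R/\min_jr_j\rceil+1$. Since $n\ge\ell\ge R^2$, we have $n-W\to\infty$.

Let $S_j=N_{n-1}+\dots+N_{n-j}$, with $S_0=0$. The data are stationary and ergodic. So, with probability at least $1-2C/H-o(1)$, uniformly in $n$:

* both $w_n$ and $w_{n-W}$ give mass at most $\varepsilon^2$ to $\{|m|>HR\}$;
* $\max_{j\le W}|S_j-jr|\le o(R)$, for a deterministic $o(R)$.

We work on this event. Error terms may depend on $H$ and are otherwise uniform.

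**Step 2: path weights.** A *path* is a sequence $m^W,\dots,m^0$ in $\mathbb Z_+^K$ with $m^{j-1}\le m^j+N_{n-j}$. Its weight is
$$\Gamma=\prod_{j=1}^Wc(m^j,\theta_{n-j},Y_{n-j})\,p_{m^j+N_{n-j},\,m^{j-1}}(s_{n-j}).$$
By (1),
$$w_n(m)=Z^{-1}\sum_{\text{paths}:\,m^0=m}w_{n-W}(m^W)\,\Gamma,$$
where $Z$ is the same sum over all paths.

Call a path *low* if $|m^W|\le HR$. The observations are discrete, so $c\le1$. Hence $Z\le1$, and the paths that are not low contribute at most $\varepsilon^2$ to $Z$.

Along a low path, every population size is $O(R)$, and so are the total numbers of births and deaths. In particular, there are $e^{O(R\log R)}=e^{o(\ell)}$ low paths. We claim that each satisfies
$$\log\Gamma=-\kappa\sum_{j=0}^{W-1}|m^j|^{a+1}+o(\ell).\tag{5}$$

We have $q_{k,k}(s)=e^{-s\lambda_k}$, and for $d\ge1$,
$$(1-e^{-\lambda_1s/d})^d\,e^{-s\lambda_k}\le q_{k+d,k}(s)\le\binom{k+d}{d}e^{-s\lambda_k}.$$
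For the lower bound, require each of the first $d$ holding times to be at most $s/d$ and the next to exceed $s$. The upper bound is a union bound over the set of $k$ survivors.

The hypergeometric factor in $p$ lies between $\binom{k+d}{d}^{-1}$ and $1$. So a transition with $d$ deaths and $k$ survivors contributes $-s\lambda_k+O(d\log R)$ to $\log\Gamma$. These errors sum to $O(R\log R)$.

For WF, writing $(z)_j$ for the rising factorial,
$$c(m,y)=\binom{b}{y}\frac{\prod_j(\alpha_j+m_j)_{y_j}}{(|\alpha|+|m|)_b}.$$
Thus $\log c=O(\log R)$ at each step. Also $\Delta\lambda_k=\Delta k^2/2+O(k)$. The total error is $O(R^2)=o(\ell)$, which proves (5).

For CIR,
$$c(m,\theta,y)=\frac{(\alpha+m)_y}{y!}\Big(\frac\theta{\theta+\tau}\Big)^{\alpha+m}\Big(\frac\tau{\theta+\tau}\Big)^y .$$
Solving the equation for $\Theta$ gives
$$\frac1{\theta_{i+1}}=\frac{1-e^{-2\gamma\Delta}}\beta+\frac{e^{-2\gamma\Delta}}{\theta_i+\tau},\qquad 2\sigma^2s_i=2\gamma\Delta+\log\frac{\theta_i+\tau}{\theta_{i+1}}.$$
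The first recursion is a contraction in $1/\theta$, so $\theta_i\to\theta_*$. Since $\min(\alpha,1)^y\le(\alpha+m)_y/y!\le(\alpha+m+1)^y$, we have
$$\log c(m,\theta_i,y)=-m\log(1+\tau/\theta_i)+O((1+y)\log R).$$
Finally, $\sum_{j=1}^Wm^j$ and $\sum_{j=0}^{W-1}m^j$ are $O(\ell)$ and differ by $O(R)$. Adding the contributions of $c$ and $p$ proves (5).

**Step 3: the best path.** Let $|m|\le HR$. Every path ending at $m$ satisfies $m^j\ge(m-S_j)_+$. For small $\varepsilon$ we have $S_{W-1}\ge m$. So the choice $m^j=(m-S_j)_+$ for $j<W$ gives a path, whatever $m^W$ is. Choose $m^W$ with $|m^W|\le HR$ and $w_{n-W}(m^W)\ge\frac12(HR+1)^{-K}$.

By Riemann approximation,
$$\kappa\sum_{j<W}|(m-S_j)_+|^{a+1}=\ell I(m/R)+o(\ell).$$
Taking $m=0$ shows that $Z\ge e^{-o(\ell)}$. Therefore, uniformly for $|m|\le HR$,
$$e^{-\ell I(m/R)-o(\ell)}\le w_n(m)\le e^{-\ell I(m/R)+o(\ell)}+e^{-2\ell+o(\ell)}.$$

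States with $|m|>HR$ have weight at most $\varepsilon^2$. So for each $\eta\in(0,1)$ and small $\varepsilon$,
$$\{m:I(m/R)\le1-\eta\}\subset\{m:w_n(m)>\varepsilon\}\subset\{m:I(m/R)\le1+\eta\}.$$
By homogeneity, the level surfaces of $I$ have measure zero. The outer two sets therefore have
$$\big((1\mp\eta)^{K/(a+2)}\mathrm{Vol}\{I\le1\}+o(1)\big)R^K$$
elements. Letting $\eta\to0$ and $H\to\infty$ proves (4). ∎

## 5. Proof of Theorem 4

### 5.1 Estimates for one interval

For WF, $h_m(x)=(|\alpha|)_{|m|}\,x^m/\prod_j(\alpha_j)_{m_j}$. For $z>0$ we have $\min(z,1)^kk!\le(z)_k\le\max(z,1)^kk!$. Multinomial probabilities are at most one, so
$$h_m\le C^{|m|}.\tag{6}$$

Let $T_j$ be independent exponential variables with rates $\lambda_j$. Since $\sum_{j\ge1}1/\lambda_j<\infty$,
$$c_0:=\mathbb P\Big(\sum_{j\ge1}T_j\le\Delta\Big)>0.\tag{7}$$
Indeed, a far enough tail of the sum is at most $\Delta/2$ with probability at least $1/2$. Independently, the remaining finite sum is at most $\Delta/2$ with positive probability. Thus $p_{m,0}(t)\ge c_0$ for all $m$ and all $t\ge\Delta$.

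Let $F(k)=\sup_d\sup_{t\ge\Delta}\sum_{j\ge k}q_{d,j}(t)$. We need the tail bound of [7] with an explicit leading constant:
$$F(k)\le e^{-\Delta k^2/2+Ck},\qquad k\ge1.\tag{8}$$
The case $k=1$ is trivial. Otherwise put $i=k-1$, and note that $\lambda_j-\lambda_i=(j-i)(j+i+|\alpha|-1)/2$. Chernoff's bound gives, for $d\ge k$,
$$\mathbb P\Big(\sum_{j=k}^dT_j>\Delta\Big)\le e^{-\Delta\lambda_i}\prod_{j=i+1}^d\frac{\lambda_j}{\lambda_j-\lambda_i}=e^{-\Delta\lambda_i}\binom di\frac{(i+|\alpha|)_i}{(d+|\alpha|)_i}\le e^{-\Delta\lambda_i}\frac{(i+|\alpha|)_i}{i!}.$$
The last ratio is at most $C^i$, which proves (8).

By duality and (6)–(8), for $t\ge\Delta$,
$$c_0\le P_th_m\le C_1:=1+\sum_{k\ge1}C^kF(k)<\infty .$$
By Bernstein approximation, every continuous $f\ge0$ on the simplex is a uniform limit of nonnegative combinations of the $h_m$. Hence
$$c_0\,\pi(f)\le P_tf\le C_1\,\pi(f),\qquad t\ge\Delta.\tag{9}$$

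### 5.2 The upper bound

Let $u_n$ be the predictive weights of the level-$L$ filter just before deletion, and let $\bar u_n(k)=u_n(|m|\ge k)$. Then $u_n(0)\ge c_0$ and $\bar u_n(k)\le F(k)$.

Suppose $b<\infty$. The weights after deletion and update satisfy
$$\hat v_n(m)\le\frac{u_n(m)}{c_0\min_{|y|\le b}c(0,y)}.$$
At most $b$ particles are added at each step, so
$$\bar u_{n+1}(k)\le CF(k)\,\bar u_n(k-b),\qquad k\ge1.$$
Iterate this, using $\bar u_0(k)=0$ for $k\ge1$ and $\bar u_n(k)=1$ for $k\le0$. Since $\sum_{j\ge0}(k-jb)_+^2\ge k^3/(3b)$, estimate (8) gives
$$\bar u_n(k)\le e^{-\mathcal E_b(k)+Ck^\omega}.$$
For $b=\infty$, the same inequality follows directly from (8).

By (6), the density of the deleted part is at most
$$\delta_L:=\sum_{k>L}C^ke^{-\mathcal E_b(k)+Ck^\omega}\le e^{-\mathcal E_b(L)+C'L^\omega}.$$
The density of the retained part is at least $c_0$.

We propagate these errors in Hilbert's projective metric, following [8]:
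$$d_H(f,g)=\inf\{\log(B/A):A>0,\ Ag\le f\le Bg\}.$$
Deletion moves a density by at most $\log(1+\delta_L/c_0)$. Normalisation and multiplication by a likelihood do not increase $d_H$. By Birkhoff's theorem [13], a positive linear operator satisfying (9) contracts $d_H$ by the factor $\zeta=(C_1-c_0)/(C_1+c_0)<1$.

The distance $d_n$ between the densities of $\hat\mu_n$ and $\mu_n$ thus satisfies $d_0=0$ and $d_{n+1}\le\zeta d_n+\delta_L/c_0$. So
$$d_n\le\frac{\delta_L}{c_0(1-\zeta)}.$$
The same bound holds after the update. For probability densities, $\|\log(f/g)\|_\infty\le d_H(f,g)$. This proves (a).

### 5.3 The lower bound

We show that every polynomial of degree at most $L$ is a signed combination of predictive densities, with controlled coefficients.

Let $\mathcal P_k$ be the space of polynomials of degree at most $k$ on the simplex. Its dimension is $\binom{k+K-1}{K-1}$. Each $f\in\mathcal P_k$ has a unique expression $\sum_{|m|=k}a_mx^m$. Put $[f]_k=\sum|a_m|$. For $k\ge1$,
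$$\|f\|_{L^1(\pi)}\le\|f\|_{L^2(\pi)}\le[f]_k\le C^k\|f\|_{L^1(\pi)}.\tag{10}$$

Only the last inequality needs proof. In the coordinates $x_1,\dots,x_{K-1}$, fix a closed cube inside the open simplex. The density of $\pi$ is bounded below there. Expand $f$ in the product Legendre polynomials of this cube. There are at most $(k+1)^{K-1}$ terms, and each coefficient is at most $C(2k+1)^{K-1}\|f\|_{L^1(\pi)}$ in absolute value. By the three-term recurrence, the absolute monomial coefficients of each basis polynomial sum to at most $C^k$. Homogenising with powers of $x_1+\dots+x_K$ costs a further factor of at most $K^k$. This proves (10).

By duality, $P_\Delta$ preserves $\mathcal P_k$ and acts on $\mathcal P_j/\mathcal P_{j-1}$ as multiplication by $e^{-\Delta\lambda_j}$. It is self-adjoint, so its inverse on $\mathcal P_k$ has $L^2(\pi)$ norm $e^{\Delta\lambda_k}$. By (10),
$$[P_\Delta^{-1}f]_k\le C^ke^{\Delta\lambda_k}[f]_k.\tag{11}$$

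Let $\|f\|_*$ be the infimum of $\sum|a_i|$ over finite representations $f\pi=\sum a_i\mu^{(i)}$ with $\mu^{(i)}\in\mathcal S_b$. Since $\pi\in\mathcal S_b$, we have $\|1\|_*\le1$.

If $g\pi\in\mathcal S_b$ and $|y|\le b$, then $P_\Delta(x^yg)$ is the density of another member of $\mathcal S_b$, multiplied by $\pi(x^yg)\le1$. Therefore
$$\|P_\Delta(x^yf)\|_*\le\|f\|_*.\tag{12}$$

Suppose $b<\infty$, and put $G_j=\sup\{\|f\|_*:f\in\mathcal P_{jb},\ [f]_{jb}\le1\}$. Then $G_0\le1$. For $j\ge1$, expand $P_\Delta^{-1}f$ in monomials of degree $jb$, and factor each as $x^yx^{m-y}$ with $|y|=b$. By (11) and (12),
$$G_j\le C^{jb}e^{\Delta\lambda_{jb}}G_{j-1}.$$
Hence $\log G_j\le\Delta b^2j^3/6+Cj^2$. Taking $j=\lceil L/b\rceil$, and using (10) and $\|f\|_{L^1(\pi)}\le2\|f\pi\|$, we get
$$\|f\|_*\le e^{\mathcal E_b(L)+CL^\omega}\|f\pi\|,\qquad f\in\mathcal P_L.\tag{13}$$
For $b=\infty$, one step of the same argument with sample size $L$ gives (13).

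We now use the Krein–Krasnosel'skii–Milman theorem [14, Chapter II]. It states that if $\mathcal U,\mathcal V$ are finite-dimensional subspaces of a normed space and $\dim\mathcal U>\dim\mathcal V$, then some unit vector of $\mathcal U$ has distance $1$ from $\mathcal V$. Apply it with $\mathcal U=\{f\pi:f\in\mathcal P_L\}$. For the resulting $f$,
$$1=\operatorname{dist}(f\pi,\mathcal V)\le\|f\|_*\sup_{\mu\in\mathcal S_b}\operatorname{dist}(\mu,\mathcal V).$$
Together with (13), this proves (b).

Finally, every $\hat\mu_n$ lies in $\mathcal U$, and $\|\hat\mu_n-\mu_n\|\le\|\log(d\hat\mu_n/d\mu_n)\|_\infty$. The bounds in (a) and (b) both cross $\varepsilon$ at $L=\mathcal E_b^{-1}(\ell)+O(1)$. Since $\dim\mathcal U\sim L^{K-1}/(K-1)!$, the dimension asymptotics follow. ∎
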